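# Crossing chords: a short proof that an intersection of confocal paraboloids has linear complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Castro, Mérigot and Thibert proved that an intersection of $N$ confocal solid paraboloids in $\mathbb R^3$ has $O(N)$ vertices, edges and faces. The substance of their proof is that each cell is connected, which they show by computing the projection of the intersection of two paraboloids. We deduce it instead, in a few lines, from the fact that the diagonals of a convex quadrilateral cross. The proof needs no coordinates, no projection and no general position, and it gives a more general theorem. Two short examples then reprove their quadratic lower bounds for ellipsoids and answer two questions they left open.

## 1. Introduction

### The theorem

Let $S$ be the unit sphere in $\mathbb R^3$. The solid paraboloid with focus $0$, direction $y\in S$ and parameter $\lambda>0$ is
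$$P(y,\lambda)=\{x:\ |x|\le\lambda+\langle y,x\rangle\}.$$
The ray in direction $u\in S$ leaves $P(y_i,\lambda_i)$ at distance $1/f_i(u)$, where
$$f_i(x)=\frac{1-\langle y_i,x\rangle}{\lambda_i}.\tag{1}$$
So the ray leaves $\bigcap_iP(y_i,\lambda_i)$ through a paraboloid for which $f_i(u)$ is largest.

For any affine functions $f_1,\dots,f_N$ on $\mathbb R^3$, define the *cells*
$$C_i=\{u\in S:\ f_i(u)\ge f_j(u)\text{ for all }j\}.$$
They form the *max-diagram* of the $f_i$:

- its *faces* are the connected components of the set of points lying in exactly one cell;
- its *edges* are the connected components of the set of points lying in exactly two cells;
- its *vertices* are the points lying in three or more cells.

Reversing the inequality in $C_i$ gives the *min-diagram*. For the functions (1), these are the paraboloid intersection diagram and the paraboloid union diagram of [1].

Paraboloids with the same direction are nested, and only the smallest contributes to the intersection. We therefore take the directions to be distinct. The main theorem of [1] is the following.

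**Theorem A** (de Castro, Mérigot, Thibert). *The intersection diagram of $N$ confocal solid paraboloids in $\mathbb R^3$ has $O(N)$ vertices, edges and faces.*

### Previous proofs

The proof in [1] shows that the cells are connected and then applies Euler's formula. The second step is routine. The first rests on a lemma that [1] credits to Caffarelli, Gutiérrez and Huang [2]: the set $\partial P(y,\lambda)\cap P(z,\mu)$ projects along $y$ onto a disc.

To prove that lemma, one eliminates a coordinate between the two quadric equations, completes a square to identify a circle, and uses compactness to decide which side of the circle is the image. Connectedness is then transferred from an intersection of discs to the paraboloid, and from there to the sphere. This is the simplest published proof I know.

The computation can be traded for other theorems. One can quote the fact that stereographic projection preserves circles. One can also use Loeper's convexity theory for costs satisfying the Ma–Trudinger–Wang condition [3, 4], as the conclusion of [1] indicates.

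On $S$ we have $f_i(u)=|u-y_i|^2/(2\lambda_i)$, so the two paraboloid diagrams are spherical multiplicatively weighted Voronoi diagrams. In the plane, the linear bound for the farthest-point diagram is credited to Lee and Wu [5], whose text I have not been able to consult. The quadratic lower bound for the nearest-point diagram is due to Aurenhammer and Edelsbrunner [6].

### What is new

We remove the disc lemma and quote nothing in its place. The only property of the affine functions (1) that we use is that each is the smallest somewhere on the sphere:
$$f_i(y_i)=0<f_j(y_i)\qquad(j\ne i).$$

**Theorem 1.** *Let $f_1,\dots,f_N$ be affine functions on $\mathbb R^3$, with $N\ge3$. Suppose there are points $y_1,\dots,y_N\in S$ such that*
$$f_i(y_i)<f_j(y_i)\qquad\text{whenever }j\ne i.\tag{$*$}$$
*Then the max-diagram has at most $N$ faces, $2N-4$ vertices and $3N-6$ edges.*

Theorem 1 contains Theorem A, the cases $N\le2$ being trivial. To my knowledge, the crossing-chord proof of connectedness and the formulation under $(*)$ are new. The passage to affine functions and the use of Euler's formula are both in [1].

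Section 2 is the entire proof. Sections 3 and 4 are complements and are not needed for Theorem A. The algorithm and the optimal transport formulation in [1] are separate results, which we do not reprove.

## 2. Proof of Theorem 1

By $(*)$, the point $y_i$ does not lie in $C_i$.

**Chord lemma.** *Let $u\ne v$ be points of $C_i$. On the circle through $u,v,y_i$, take the open arc from $u$ to $v$ that avoids $y_i$. Every point $w$ of this arc lies in $C_i$ and in no other cell.*

*Proof.* The points $y_i,u,w,v$ occur in this order around the circle. So the chords $[u,v]$ and $[y_i,w]$ cross at a point $x$ interior to both. Fix $j\ne i$. The affine function $f_i-f_j$ is nonnegative at $u$ and $v$, hence at $x$. It is negative at $y_i$, by $(*)$. Since $x$ lies strictly between $y_i$ and $w$, it is positive at $w$. ∎

Consequently **each cell contains at most one face, and a cell with more than one point is the closure of its face.**

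What remains is the usual Euler count. We spell it out so as to cover degenerate configurations. Write $V,E,F$ for the numbers of vertices, edges and faces, and $s$ for the number of one-point cells. We have just shown that
$$F+s\le N.$$

*The vertices and edges form a finite graph on $S$.* By $(*)$, the plane $\{f_i=f_j\}$ strictly separates $y_i$ from $y_j$, so it cuts $S$ in a circle. One plane cannot separate three points pairwise. Hence, for distinct $i,j,k$, the set $\{f_i=f_j=f_k\}$ is empty or a line, and it meets $S$ at most twice. So there are finitely many vertices. An edge follows one of the circles until a third function ties, that is, until a vertex. It is therefore an arc between consecutive vertices on that circle, or the whole circle.

*Degrees.* A vertex that is not a one-point cell lies in the closures of three faces, so it has degree at least $3$. Every vertex has degree at least $2$. Otherwise some cell $C_i$ would contain a neighbourhood of it, which is impossible because it also lies in another cell $C_j$, and $f_i-f_j$ changes sign there. Thus
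$$2E\ge3V-s.$$

*Euler's formula.* If $V=0$, the edges are disjoint circles and $E=F-1\le 3N-6$. Otherwise Euler's formula gives $E\le V+F-2$. This inequality does not require the graph to be connected, and a circle without vertices adds $1$ to both sides. Combining it with $2E\ge3V-s$ gives
$$V\le2F+s-4\le2N-4,\qquad E\le3F+s-6\le3N-6.$$
This proves Theorem 1, and with it Theorem A. ∎

## 3. Consequences

**Sharpness.** Let $N\ge4$. In (1), take all $\lambda_i$ equal and no four directions coplanar. The diagram is then the trace on $S$ of the normal fan of the simplicial polytope with the $N$ vertices $-y_i$. It has exactly $N$ faces, $3N-6$ edges and $2N-4$ vertices.

**Roundness is irrelevant.** The chord lemma uses only that a plane section of $S$ is a strictly convex curve. It holds, with the same proof, on the boundary of any strictly convex body in any dimension $d\ge2$.

**Ellipsoids.** An ellipsoid of revolution with a focus at $0$ has radial function $\ell/(1-e\langle y,u\rangle)$, where $y\in S$, $\ell>0$ and $0<e<1$. The reciprocals of these functions are exactly the affine functions
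$$\alpha-\langle q,u\rangle\qquad\text{with }\alpha>|q|>0.\tag{2}$$
As before, the intersection diagram is their max-diagram and the union diagram is their min-diagram.

**Corollary 2.** *Consider $N\ge3$ solid ellipsoids of revolution with a common focus.*

1. *If none is contained in the union of the others, their intersection diagram satisfies the bounds of Theorem 1.*
2. *If none contains the intersection of the others, their union diagram satisfies the same bounds.*

*Proof.* In the first case each radial function is strictly the largest in some direction, so the reciprocals $f_i$ satisfy $(*)$. In the second case each is strictly the smallest in some direction, so the functions $-f_i$ satisfy $(*)$. ∎

## 4. Two quadratic examples

### The other three diagrams

The companion theorem in [1] says that intersections and unions of confocal ellipsoids can have $\Omega(N^2)$ vertices and edges. The complexity of a union of paraboloids is left open there. One example gives all three lower bounds. Its idea, many thin cells each cut many times, is that of the planar construction in [6].

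**Theorem 3.** *Let $N=2k\ge4$. Each of the following diagrams can have at least $k(k-1)$ vertices and $k(k-1)$ edges: the union diagram of $N$ confocal paraboloids, the union diagram of $N$ confocal ellipsoids, and the intersection diagram of $N$ confocal ellipsoids.*

*Proof.* Write $p(\varphi,\theta)=(\cos\varphi\cos\theta,\ \cos\varphi\sin\theta,\ \sin\varphi)$, and fix latitudes
$$0<\psi_1<\varphi_1<\dots<\psi_k<\varphi_k<\pi/2.$$
For $1\le a,b\le k$, define functions of the form (1) by
$$g_a(x)=\frac{1-\langle p(\varphi_a,0),x\rangle}{\delta},\qquad h_b(x)=1-\langle p(0,b\varepsilon),x\rangle.$$
Put $G=\min_a g_a$ and $H=\min_b h_b$. For $1\le b<k$, let $M_b$ be the meridian $\theta=(b+\frac12)\varepsilon$, without the poles.

When $\varepsilon=0$, we have $G=0<H$ at each point $p(\varphi_a,0)$. Fix $\delta>0$ so small that also $G>H$ at each point $p(\psi_a,0)$. By continuity, for small $\varepsilon\in(0,\pi/k)$ we have on every $M_b$
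$$G>H\text{ at each latitude }\psi_a,\qquad G<H\text{ at each latitude }\varphi_a.$$
Since $h_c(p(\varphi,\theta))=1-\cos\varphi\cos(\theta-c\varepsilon)$, the minimum $H$ is attained on $M_b$ by exactly $h_b$ and $h_{b+1}$.

Between latitudes $\psi_a$ and $\varphi_a$, the meridian $M_b$ has a point where $G=H$. This point is a vertex of the min-diagram. We obtain $k(k-1)$ distinct vertices.

The $k$ points of $M_b$ at latitudes $\psi_a$ lie on edges between the cells of $h_b$ and $h_{b+1}$. These edges are contained in the great circle $\{h_b=h_{b+1}\}\cap S$. On that circle, the $k$ points are separated from one another by the points of $M_b$ at latitudes $\varphi_a$, which belong to neither cell. We obtain $k(k-1)$ distinct edges.

This proves the claim for paraboloids. Replacing each of the $2k$ functions $f$ by $f+1$ gives functions of the form (2) with the same min-diagram. Replacing each $f$ by $K-f$, for one large constant $K$, gives functions of the form (2) whose max-diagram is that same diagram. ∎

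### The power diagram

The algorithm of [1] computes the paraboloid intersection diagram from the power diagram in $\mathbb R^3$ with sites $p_i=-y_i/(2\lambda_i)$ and weights $\omega_i=-\lambda_i^{-1}-\lambda_i^{-2}/4$. Since
$$|x-p_i|^2+\omega_i=|x|^2-f_i(x),$$
the $i$th power cell is the region of $\mathbb R^3$ where $f_i$ is largest. The open question stated in [1] asks whether this power diagram always has complexity $O(N)$. It does not. We use the familiar device of placing the sites on two curves.

**Proposition 4.** *There are $N=2k$ confocal paraboloids whose power diagram has at least $k^2$ two-dimensional facets.*

*Proof.* Choose $\mu$ with $1<\mu<\sqrt{(1+(k+1)^2)/(1+k^2)}$. For integers $1\le a\le k<b\le2k$, define functions of the form (1) by
$$g_a(x)=1+\frac{x_1+ax_2}{\sqrt{1+a^2}},\qquad h_b(x)=\frac1\mu\left(1+\frac{x_1+bx_3}{\sqrt{1+b^2}}\right).$$
Fix $a$ and $b$, and consider the ray $x=t(1,a,b)$ with $t>0$. By the Cauchy–Schwarz inequality, on this ray $g_a$ is strictly the largest function of the first family and $h_b$ is strictly the largest of the second. Their values are
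$$1+t\sqrt{1+a^2}\qquad\text{and}\qquad\frac{1+t\sqrt{1+b^2}}{\mu}.$$
By the choice of $\mu$, the first is larger for small $t$ and the second is larger for large $t$. So at some point of the ray, $g_a$ and $h_b$ are equal and exceed all the other functions. Near that point, their power cells share a piece of the plane $\{g_a=h_b\}$. This holds for all $k^2$ pairs $(a,b)$. ∎

Thus any algorithm that builds the whole power diagram takes quadratic time in the worst case, although the diagram on the sphere has linear size.
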